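\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\dat}{\mathrm{data}}

\begin{document}

\title{Reading Product Order from Ergodic Samples with Restricted Boltzmann Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has shown that the weights of a restricted Boltzmann machine reveal the product phase of the Ashkin-Teller model when the training samples break the symmetry. No signature was found for ergodic samples. Here we prove that one exists. We solve the contrastive-divergence training flow in the thermodynamic limit, for any fixed number of hidden nodes and any number of colors, wherever the single-color susceptibility is finite. Product order leaves the histogram of the weights Gaussian and isotropic in color, but it suppresses the node-to-node fluctuations of the overlap between the weights of two colors. This defines an order parameter that vanishes at all training times in the paramagnetic phase. In the product phase it starts with a slope proportional to the square of the conventional order parameter and tends to one. We also obtain the earlier, sign-based order parameter in closed form.
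\end{abstract}

\maketitle

\section{Introduction}

An ordered phase is usually recognized by the expectation value of a local operator. This presupposes that the symmetry has been broken in the data. An ergodic simulation visits all symmetry-related phases equally often, the expectation value vanishes, and the order survives only in long-distance correlations. If the operator is itself a product of two spins, these are four-spin correlations, and the covariance matrix of the spins looks like that of a paramagnet.

Such phases are a natural test for machine learning methods.~\cite{Carrasquilla} Among these methods the restricted Boltzmann machine (RBM) is attractive because its weights can be interpreted. For the Ising model they have been used to reproduce the thermodynamics,~\cite{Torlai} to infer the couplings,~\cite{Cossu} and to indicate the transition.~\cite{Gu} Rao {\it et al.}~\cite{Rao} trained RBMs on the Ashkin-Teller (AT) model, whose product phase has $\langle\sigma_i^\alpha\rangle=0$ but $\langle\sigma_i^1\sigma_i^2\rangle\neq0$. They introduced
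\begin{equation}
\Gamma=\frac1{NM}\sum_{i=1}^N\sum_{j=1}^M\sgn(w_{ij}^1w_{ij}^2),
\label{eq:Gamma}
\end{equation}
where $w_{ij}^\alpha$ couples color $\alpha$ on site $i$ to hidden node $j$. On small lattices they found that $\Gamma$ follows the product order if the samples are non-ergodic or polarized by a field. For ergodic samples they found no qualitative difference between the product and paramagnetic phases. Rz\k{a}dkowski {\it et al.}~\cite{Rzadkowski} later located the product phase numerically with a convolutional network trained to discriminate between pairs of couplings.

The theory of RBM training has mostly concerned structure that is visible in the covariance. Decelle {\it et al.}~\cite{Decelle} showed that the early dynamics amplifies the dominant covariance modes. Harsh {\it et al.}~\cite{Harsh} and Bachtis {\it et al.}~\cite{Bachtis} followed the nonlinear dynamics for spin-model data by approximate methods. The closest rigorous work that we know is by Xu, Krzakala, and Zdeborov\'a.~\cite{Xu} They simplified the likelihood for a fixed number of hidden nodes and derived the high-dimensional training dynamics for spiked covariance data. The ergodic product phase has no covariance spike. As we shall see, its signature is also absent at leading order in the system size and appears only in the fluctuations.

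In this paper we show that an RBM trained on ergodic samples does identify product order, and we compute the signal exactly. For each hidden node let
\begin{equation}
U_j=2\sum_i w_{ij}^1w_{ij}^2,\qquad
S_j=\sum_i\left[(w_{ij}^1)^2-(w_{ij}^2)^2\right],
\end{equation}
and define, with $\Var_j$ the empirical variance over hidden nodes,
\begin{equation}
R=\frac{\Var_jU_j}{\Var_jS_j},\qquad \Theta=\frac{1-R}{1+R}.
\label{eq:Theta}
\end{equation}
Unlike $\Gamma$, the quantity $\Theta$ is unchanged when a color is flipped. We prove that it is an order parameter for the product phase. For two colors the result holds throughout the paramagnetic and product phases, including the critical line between them.

The paper is arranged as follows. Section~\ref{sec:model} defines the model and the training and states three lemmas, which are proved in the Appendix. Section~\ref{sec:results} treats the histogram of the weights, $\Gamma$, and $\Theta$ in turn. Section~\ref{sec:hidden} discusses the number of hidden nodes, and Sec.~\ref{sec:summary} the limits of the results. All results are analytical.

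\section{Model and Method}
\label{sec:model}

\subsection{The Ashkin-Teller model and its ensembles}

The AT model with $N_c\ge2$ colors on the square lattice has the Hamiltonian
\begin{equation}
H=-K_2\sum_{\langle i,i'\rangle}\sum_\alpha\sigma_i^\alpha\sigma_{i'}^\alpha
-K_4\sum_{\langle i,i'\rangle}\sum_{\alpha<\beta}\sigma_i^\alpha\sigma_i^\beta\sigma_{i'}^\alpha\sigma_{i'}^\beta ,
\end{equation}
with $K_2,K_4\ge0$ in units of the temperature. The Griffiths-Kelly-Sherman (GKS) inequalities~\cite{GKS,FV} apply. For products $\sigma_A,\sigma_B$ of spins they state that $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle$, so correlations increase with every coupling. With plus boundary conditions the correlations decrease with the volume. Their limits define a state $\mu_+$ that is invariant under translations and color permutations. In this state we put
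\begin{equation}
c_i=\langle\sigma_0^1\sigma_i^1\rangle_+,\qquad
\nu_i=\langle\sigma_0^1\sigma_i^2\rangle_+,\qquad
m=\nu_0 ,
\end{equation}
so that $m$ is the conventional product order parameter. Our only assumption on the couplings is
\begin{equation}
\chi\equiv\sum_ic_i<\infty .
\label{eq:chi}
\end{equation}
It implies $\langle\sigma_i^\alpha\rangle_+=0$. We call the phase paramagnetic if $m=0$ and product ordered if $m>0$.

Condition (\ref{eq:chi}) is known in two regions. For $N_c=2$, Aoun, Dober, and Glazman~\cite{ADG} proved that $c_i$ decays exponentially at every temperature above the ferromagnetic transition. For any $N_c$ it holds when $N_cK_2<K_I=\frac12\ln(1+\sqrt2)$, whatever $K_4$ is. Indeed, raising $K_4$ to infinity increases $c_i$ and locks the colors into one Ising model with coupling $N_cK_2$. The second region contains the line $K_2=0.1$, $N_c=2,3$ studied in Ref.~\onlinecite{Rao}. It also contains both phases, since GKS gives $m>0$ for $K_4>K_I$.

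We need two properties of $\nu_i$. First, averaging $[\sum_i(\sigma_i^1-\sigma_i^2)]^2\ge0$ over large boxes gives $\chi'\equiv\sum_i\nu_i\le\chi$. The Fourier transforms $c(p)$ and $\nu(p)$ are therefore continuous, real, and even. Second, $m=0$ implies $\nu\equiv0$. For $K_2>0$ this follows from the GKS bounds $m\ge\nu_ic_i$ and $c_i>0$. For $K_2=0$, flipping all colors on one site is a symmetry, so $c(p)\equiv1$ and $\nu(p)\equiv m$.

For $s\in\{\pm1\}^{N_c}$ let $\mu_s$ be the image of $\mu_+$ under $\sigma_i^\alpha\to s_\alpha\sigma_i^\alpha$. Its two-point function in momentum space is the color matrix
\begin{equation}
C_s(p)=c(p)\Id+\nu(p)(ss^\top-\Id).
\end{equation}
The \emph{non-ergodic ensemble} is $\mu_+$. The \emph{ergodic ensemble} is the equal mixture of all $\mu_s$. We write $\avg_s$ for the average over the phases in the ensemble, and $\bar C=\avg_sC_s$. In the ergodic ensemble $\bar C=c\Id$, and $\nu$ has dropped out. The data are $n$ independent samples from the ensemble, restricted to a square of $N=L^2$ sites. Each sample is a vector of $V=N_cN$ spins.

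\subsection{The machine and its training}

The RBM has $M$ hidden spins $h_j=\pm1$ and joint distribution proportional to $\exp(\sum_jh_j\,w_j\cdot\sigma)$, where $W=(w_1,\dots,w_M)$ and $w_j\in\mathbb R^V$. The data have zero mean, and we fix the local fields to zero. Given $h$, the visible spins are independent in the field $b=\sum_lh_lw_l$; we denote this average by $\langle\cdot\rangle_h$. Given $\sigma$, the hidden spins have the law $P(h|\sigma)=\prod_l\frac12[1+h_l\tanh(w_l\cdot\sigma)]$.

We train with $k$-step contrastive divergence,~\cite{Hinton} using the mean update in continuous time:
\begin{equation}
\dot w_j=\langle\sigma\tanh(w_j\cdot\sigma)\rangle_\dat-B_j(W),\qquad
B_j=\sum_h\pi_k(h)\langle\sigma\tanh(w_j\cdot\sigma)\rangle_h .
\label{eq:flow}
\end{equation}
Here $\pi_1(h)=\langle P(h|\sigma)\rangle_\dat$ and $\pi_{k+1}(h')=\sum_h\pi_k(h)\langle P(h'|\sigma)\rangle_h$. We also allow $k=\infty$, meaning the hidden marginal $\pi_\infty(h)\propto\prod_a\cosh b_a$, where $a=(i,\alpha)$. In that case Eq.~(\ref{eq:flow}) is exact gradient descent on the KL divergence. The time $t$ corresponds to the learning rate times the number of updates.

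The initial weights are $w_j(0)=\sqrt{q_0}\,\xi_j$, with $q_0>0$ and independent Gaussian entries of $\xi_j$ of mean zero and variance $1/V$. The thermodynamic limit means
\begin{equation}
N\to\infty,\qquad \frac{n}{N\ln N}\to\infty,\qquad M,\ k,\ q_0,\ t\ \text{fixed}.
\label{eq:limit}
\end{equation}
Limits of random quantities are in probability unless stated otherwise. For vectors or matrices, $v\simeq v'$ means that the Euclidean norm of $v-v'$ tends to zero. The letter $K$ denotes constants independent of $N$.

\subsection{Averages on a large lattice}

An integral without limits is the Brillouin-zone average $\int d^2p/(2\pi)^2$. Let $F(p)$ be a continuous, even, real $N_c\times N_c$ matrix function. We write $\tr F=N_c^{-1}\int\Tr F$. Let $\T(F)$ be the $V\times V$ matrix with color blocks $\int F(p)\cos[p\cdot(i-i')]$, whose norm is at most $\max_p\|F(p)\|$. We abbreviate $[F]_j=\T(F)\xi_j$. Then
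\begin{equation}
\T(F)[F']_j\simeq[FF']_j,\qquad
[F]_j\cdot[F']_l\to\delta_{jl}\tr F^\top F',\qquad
\|[F]_j\|_\infty\to0 .
\label{eq:toeplitz}
\end{equation}
To see this, note that for trigonometric polynomials $\T(F)\T(F')-\T(FF')$ has $O(L)$ nonzero entries, all bounded. By uniform approximation its squared Euclidean norm is $o(V)$ in general. Equation~(\ref{eq:toeplitz}) then follows from Gaussian moment and tail bounds.

Let $\mathcal G$ be the event that $\|\xi_j\|\le2$ for all $j$ and that $\hat C=\langle\sigma\sigma^\top\rangle_\dat$ has operator norm at most $1+\max_p\|\bar C(p)\|$.

\begin{lemma}
\label{lem:bounds}
The probability of $\mathcal G$ tends to one. On $\mathcal G$, $W$ is bounded up to any fixed time. On any ball in $W$, the right side of Eq.~(\ref{eq:flow}), the operator norm of its Jacobian, and $\|\nabla\pi_k(h)\|$ are bounded. All bounds are uniform in $N$.
\end{lemma}

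We may therefore condition on $\mathcal G$ when convenient. The $\xi_j$ are then Gaussians restricted to a convex set, and the Brascamp-Lieb inequality~\cite{BL} gives, for fixed data and any smooth $\psi$,
\begin{equation}
\Var\psi(\xi)\le V^{-1}\,\E\|\nabla\psi\|^2 .
\label{eq:poincare}
\end{equation}

The nonlinearity of the machine enters through
\begin{equation}
\phi(q)=\E\sech^2(\sqrt q\,z),
\end{equation}
where $z$ is a standard Gaussian. This function decreases from 1 to 0, and $\phi'$ is bounded and strictly negative.

\begin{lemma}
\label{lem:data}
Let $w\simeq[F_1]_j$ and $v=[F_2]_j$. Put $q_s=\tr F_1^\top C_sF_1$ and $q_s'=\tr F_1^\top C_sF_2$. Then
\begin{align}
\langle\sigma\tanh(w\cdot\sigma)\rangle_\dat&\simeq\avg_s\,[\phi(q_s)C_sF_1]_j,\\
\langle\sigma\,(v\cdot\sigma)\sech^2(w\cdot\sigma)\rangle_\dat&\simeq\avg_s\,[\phi(q_s)C_sF_2+2\phi'(q_s)q_s'C_sF_1]_j .
\end{align}
\end{lemma}

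\begin{lemma}
\label{lem:model}
Let $w_l\simeq[F_1]_l$ for all $l$, and let $v=[F_2]_j$ with $\tr F_1^\top F_2=0$. Then for every $k$, with $v$ held fixed in the derivative,
\begin{equation}
B_j\simeq w_j,\qquad \nabla_{w_l}(v\cdot B_j)\simeq\delta_{jl}\,v .
\end{equation}
\end{lemma}

Lemma~\ref{lem:data} says that the data act as a Gaussian within each pure phase. It is a vector-valued form of the principle that random projections are Gaussian.~\cite{DF} The first statement of Lemma~\ref{lem:model} is the counterpart, for contrastive divergence, of the reduction in Ref.~\onlinecite{Xu}.

\section{Results of the Training}
\label{sec:results}

\subsection{Why the two phases look alike}

Define $A(t)$, $g_t$, and $q(t)$ by
\begin{equation}
g_t(p)=\sqrt{q_0}\,e^{A(t)\bar C(p)-t},\qquad
q(t)=\tr g_t\bar Cg_t,\qquad
\dot A=\phi(q),\quad A(0)=0 .
\label{eq:g}
\end{equation}
This is a closed scalar differential equation for $A$. Since $\dot q\le2q[\phi(q)\max_p\|\bar C\|-1]$, the function $q$ is bounded, and so $A(t)\to\infty$ as $t\to\infty$.

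\begin{theorem}
\label{thm:lln}
For either ensemble, $w_j(t)\simeq[g_t]_j$. The histogram over sites of the color vector $\sqrt V(w_{ij}^1,\dots,w_{ij}^{N_c})$ converges weakly to the centered Gaussian with covariance matrix $\int g_t^2$.
\end{theorem}

\begin{proof}
With $F_1=g_u$ we have $q_s=q(u)$ for every phase in the ensemble. By Lemmas~\ref{lem:data} and \ref{lem:model}, the right side of Eq.~(\ref{eq:flow}) at $w_j=[g_u]_j$ is $\simeq[(\phi\bar C-1)g_u]_j=[\partial_ug_u]_j$. The residual thus tends to zero at each time $u$, and it is bounded on $\mathcal G$. Its integral over $[0,t]$ tends to zero by dominated convergence. Gr\"onwall's inequality and Lemma~\ref{lem:bounds} give the first claim.

The site average of a bounded Lipschitz function of $\sqrt Vw_{ij}$ is Lipschitz in $w_j$, uniformly in $N$. We may therefore replace $w_j$ by $[g_t]_j$, and the average concentrates by the Gaussian form of Eq.~(\ref{eq:poincare}). Its mean converges to the Gaussian value because the diagonal blocks of $\T(g_t)^2$ converge in mean square over sites to $\int g_t^2$.
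\end{proof}

In the ergodic ensemble $g_t$ is a multiple of $\Id$. The histogram is then Gaussian and isotropic in color in both phases, in agreement with the bell-shaped histograms and featureless scatter plots of Ref.~\onlinecite{Rao}. No bounded continuous statistic of the on-site weights can serve as an order parameter through its color dependence.

\subsection{Non-ergodic samples and the sign order parameter}

\begin{corollary}
\label{cor:Gamma}
In the ergodic ensemble $\Gamma(t)\to0$. In the non-ergodic ensemble
\begin{equation}
\Gamma(t)\to\frac2\pi\arcsin\frac{J_+-J_-}{J_++(N_c-1)J_-},\qquad
J_+=\int e^{2A[c+(N_c-1)\nu]},\quad J_-=\int e^{2A(c-\nu)} .
\label{eq:arcsine}
\end{equation}
This limit is zero if $m=0$. If $m>0$, it is positive for $t>0$ and tends to 1 as $t\to\infty$.
\end{corollary}

\begin{proof}
Two centered Gaussians with correlation $\zeta$ satisfy $\E\sgn(xy)=\frac2\pi\arcsin\zeta$, and the discontinuity of the sign has probability zero. The matrix $C_+$ has the eigenvalue $c+(N_c-1)\nu$ on $(1,\dots,1)$ and $c-\nu$ on its orthogonal complement. Theorem~\ref{thm:lln} now gives both limits.

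If $m=0$, then $J_+=J_-$. In general $(J_+-J_-)/N_c$ is an off-diagonal entry of $\int e^{2AC_+}$, which is a power series in $A$ with nonnegative coefficients and is at least $2Am$. Finally, for $m>0$,
\[
|c(p)-\nu(p)|\le\sum_i|c_i-\nu_i|\le\chi+\chi'-2m<\chi+(N_c-1)\chi' .
\]
The last expression is the value of $c+(N_c-1)\nu$ at $p=0$, so $J_+/J_-\to\infty$.
\end{proof}

For $N_c=2$ and $K_2=0$ the limit is $\frac2\pi\arcsin\tanh[2mA(t)]$. The corollary confirms that $\Gamma$ detects a broken product symmetry. It also shows that, in the limit (\ref{eq:limit}), $\Gamma$ saturates for every $m>0$ and so is not a quantitative proxy for $m$.

\subsection{Product order in ergodic samples}

From now on the ensemble is ergodic. The mechanism is easy to describe. In phase $s$ the input $w_j\cdot\sigma$ of a hidden node is nearly Gaussian, with a variance that depends on $s$ through overlaps between different colors. The node contributes $\E\ln\cosh(\sqrt q\,z)$ to the likelihood, which is concave in the variance $q$. Training therefore equalizes the variance among the phases and damps those overlaps. The overlaps are only of order $N^{-1/2}$, so we must go beyond Theorem~\ref{thm:lln}.

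Let
\begin{equation}
\rho_t(p)=q_0e^{2A(t)c(p)-2t},\qquad
\kappa(t)=-\frac4{N_c}\phi'(q(t))>0,\qquad
I_l(t)=\int\nu^l\rho_t\quad(l=1,2).
\end{equation}
Thus $g_t=\sqrt{\rho_t}\,\Id$ and $q=\int c\rho_t$. Define also
\begin{equation}
\tilde\rho_t(p)=\rho_t(p)-I_1(t)\,\nu(p)\int_0^t\kappa(u)\rho_u(p)\,
e^{-\int_u^t\kappa I_2}\,du .
\label{eq:rhotilde}
\end{equation}
For a traceless symmetric color matrix $\tau$, with diagonal part $\tau_d$ and off-diagonal part $\tau_o$, put
\begin{equation}
Q_j^\tau=\sum_{i,\alpha,\beta}\tau_{\alpha\beta}\,w_{ij}^\alpha(t)w_{ij}^\beta(t),\qquad
\hat Q_j^\tau=\xi_j^\top\T(\tau_d\rho_t+\tau_o\tilde\rho_t)\,\xi_j .
\end{equation}
The observable $S_j$ corresponds to a diagonal $\tau$, and $U_j$ to an off-diagonal one.

\begin{theorem}
\label{thm:clt}
For all hidden nodes $j$ and $l$,
\begin{equation}
\sqrt V\left[(Q_j^\tau-Q_l^\tau)-(\hat Q_j^\tau-\hat Q_l^\tau)\right]\to0 .
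\label{eq:approx}
\end{equation}
Consequently, for $M\ge2$, $R(t)$ converges in distribution to $r(t)\mathcal F$, where
\begin{equation}
r(t)=\frac{\int\tilde\rho_t^2}{\int\rho_t^2}
\label{eq:r}
\end{equation}
and $\mathcal F$ is the ratio of two independent chi-squared variables with $M-1$ degrees of freedom.
\end{theorem}

\begin{proof}
Instead of expanding the weights to order $N^{-1/2}$, we find the gradient of $Q_j^\tau$ with respect to the initial weights at leading order and apply Eq.~(\ref{eq:poincare}). Controlling fluctuations through gradients in this way is in the spirit of Ref.~\onlinecite{Chatterjee}. By linearity we may assume that $\tau$ is diagonal ($\epsilon=0$) or off-diagonal ($\epsilon=1$). We condition on $\mathcal G$ and treat $g_u$ as a scalar.

The gradient $D(u)$ of $Q_j^\tau$ with respect to $W(u)$ obeys the adjoint equation
\begin{equation}
-\partial_uD=\mathcal J(u)^\top D,
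\label{eq:adjoint}
\end{equation}
where $\mathcal J(u)$ is the Jacobian of Eq.~(\ref{eq:flow}) at $W(u)$. At $u=t$, column $j$ of $D$ is $2\tau w_j(t)$ and the other columns vanish. We try the matrix whose only nonzero column is the $j$th, equal to $2v_u$, with
\[
v_u=[\tau\Psi_u/g_u]_j,\qquad \Psi_t=\rho_t ,
\]
and a scalar function $\Psi_u(p)$ to be determined. By Theorem~\ref{thm:lln} it satisfies the final condition up to $\simeq$.

Column $l$ of $\mathcal J^\top$ applied to this matrix is twice
\begin{equation}
\delta_{jl}\langle\sigma(v_u\cdot\sigma)\sech^2(w_j\cdot\sigma)\rangle_\dat-\nabla_{w_l}(v_u\cdot B_j).
\label{eq:column}
\end{equation}
We use Lemmas~\ref{lem:data} and \ref{lem:model} with $F_1=g_u\Id$ and $F_2=\tau\Psi_u/g_u$. Since $\Tr\tau=0$, we have $\tr F_1^\top F_2=0$ and
\[
q_s=q(u),\qquad q_s'=\frac{s^\top\tau s}{N_c}\int\nu\Psi_u,\qquad
\avg_s\,(s^\top\tau s)\,C_s=2\epsilon\,\nu\,\tau .
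\]
Expression (\ref{eq:column}) is therefore
\[
\simeq\delta_{jl}\left[\tau\left\{(\phi c-1)\frac{\Psi_u}{g_u}-\epsilon\kappa\,\nu g_u\int\nu\Psi_u\right\}\right]_j .
\]
On the other hand, $-\partial_uv_u=[\tau\{(\phi c-1)\Psi_u-\partial_u\Psi_u\}/g_u]_j$. The two agree if
\begin{equation}
\partial_u\Psi_u=\epsilon\,\kappa(u)\,\nu\rho_u\int\nu\Psi_u .
\label{eq:Psi}
\end{equation}
For $\epsilon=0$ this gives $\Psi_0=\rho_t$. For $\epsilon=1$, multiplying by $\nu$ and integrating over $p$ gives $\int\nu\Psi_u=I_1(t)e^{-\int_u^t\kappa I_2}$, and hence $\Psi_0=\tilde\rho_t$.

The residual in Eq.~(\ref{eq:adjoint}) tends to zero at each $u$ and is bounded, as is $\mathcal J$. Gr\"onwall's inequality shows that the trial matrix is $\simeq D(0)$ at $u=0$. Since $W(0)=\sqrt{q_0}\,\xi$ and $g_0=\sqrt{q_0}$, the gradient $\nabla_\xi Q_j^\tau$ is $\simeq$ the matrix with $j$th column $2[\tau\Psi_0]_j$. That matrix is exactly $\nabla_\xi\hat Q_j^\tau$. Both gradients are bounded, so
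\[
\E\|\nabla_\xi(Q_j^\tau-\hat Q_j^\tau)\|^2\to0 .
\]
By Eq.~(\ref{eq:poincare}), the variance of $Q_j^\tau-\hat Q_j^\tau$ at fixed data has expectation $o(1/V)$. Its mean at fixed data does not depend on $j$, because the hidden nodes are exchangeable. This proves Eq.~(\ref{eq:approx}).

We now remove the conditioning. The $\hat Q_j^\tau$ are independent for different $j$. They are quadratic forms in Gaussian variables, with traceless matrices of bounded norm. Lindeberg's theorem in the eigenbasis shows that $\sqrt V\hat Q_j^\tau$ tends to a centered Gaussian with variance
\begin{equation}
\frac2{N_c}\left(\Tr\tau_d^2\int\rho_t^2+\Tr\tau_o^2\int\tilde\rho_t^2\right).
\label{eq:variance}
\end{equation}
This holds for every $\tau$, so the limits are jointly Gaussian, and those for $S_j$ and $U_j$ are independent with variance ratio $r(t)$. Empirical variances depend only on differences between nodes, and the last claim follows.
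\end{proof}

As $M$ grows, $\mathcal F\to1$, and the limit law of $\Theta$ concentrates at
\begin{equation}
\Theta_\infty(t)=\frac{1-r(t)}{1+r(t)} .
\end{equation}
It depends neither on $k$ nor on the sample size. The next theorem is our main conclusion.

\begin{theorem}
\label{thm:main}
For ergodic samples, at any couplings with $\chi<\infty$, the following statements hold.

(a) In the paramagnetic phase $\Theta_\infty(t)=0$ for all $t$.

(b) At short times
\begin{equation}
\Theta_\infty(t)=\frac{4q_0|\phi'(q_0)|}{N_c}\,m^2\,t+o(t).
\label{eq:slope}
\end{equation}

(c) In the product phase $\Theta_\infty(t)\to1$ as $t\to\infty$.

(d) For $K_2=0$ and all $t$,
\begin{equation}
r(t)=\left[\frac{1-\phi(q(t))}{1-\phi(q_0)}\right]^{4m^2/N_c}.
\label{eq:exact}
\end{equation}
\end{theorem}

\begin{proof}
(a) If $m=0$, then $\nu\equiv0$ and $\tilde\rho_t=\rho_t$.

(b) We have $\rho_0=q(0)=q_0$ and $\int\nu=m$. Hence $\tilde\rho_t=\rho_t-\kappa(0)q_0^2m\nu\,t+o(t)$, uniformly in $p$, and $r=1-2\kappa(0)q_0m^2t+o(t)$.

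(d) Here $c\equiv1$, $\nu\equiv m$, $\rho_t\equiv q(t)$, and $\dot q=-2q[1-\phi(q)]$. Equation~(\ref{eq:Psi}) gives $r=\exp(-2m^2\int_0^t\kappa q)$. Since $\frac{d}{dt}\ln[1-\phi(q)]=2q\phi'(q)=-N_c\kappa q/2$, Eq.~(\ref{eq:exact}) follows.

(c) For $K_2=0$ we have $q(t)\to0$, and the claim follows from (d). Let $K_2>0$. All $c_i$ are then positive, so $\chi>1$ and $c(p)$ has its unique maximum $\chi$ at $p=0$. Since $A\to\infty$, the normalized densities $\rho_t/\int\rho_t$ and $\rho_t^2/\int\rho_t^2$ concentrate at $p=0$. In the equation
\[
\frac{d\ln q}{dt}=2\left[\phi(q)\frac{\int c^2\rho_t}{\int c\rho_t}-1\right]
\]
the ratio of integrals therefore tends to $\chi$. Let $q_*$ solve $\phi(q_*)=1/\chi$. For every $\delta>0$, the right side is eventually bounded away from zero when $|q-q_*|>\delta$, and its sign drives $q$ toward $q_*$. Hence $q\to q_*$. With $\rho_*=q_*/\chi$ and $\kappa_*=4|\phi'(q_*)|/N_c$ we obtain
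\[
\kappa\to\kappa_*,\qquad I_1\to\chi'\rho_*,\qquad
\kappa I_2\to\lambda\equiv\kappa_*\chi'^2\rho_* .
\]
The rate $\lambda$ is positive because $\chi'\ge m>0$.

Let $\|\cdot\|_2$ be the $L^2$ norm on the Brillouin zone. From $\partial_t\rho_t=2(\phi c-1)\rho_t$ and the concentration of $\rho_t^2$,
\[
\frac{\|\partial_t\rho_t\|_2}{\|\rho_t\|_2}\to0,\qquad
\frac{\|(\nu-\chi')\rho_t\|_2}{\|\rho_t\|_2}\to0 .
\]
It follows that $\|\nu\rho_{t-x}-\chi'\rho_t\|_2/\|\rho_t\|_2\to0$ for each fixed lag $x$. It also follows that, for all $0\le x\le t$,
\[
\|\rho_{t-x}\|_2\le Ke^{\lambda x/4}\|\rho_t\|_2,\qquad
e^{-\int_{t-x}^t\kappa I_2}\le Ke^{-\lambda x/2},
\]
with $K$ independent of $t$. Put $u=t-x$ in Eq.~(\ref{eq:rhotilde}). Dominated convergence gives
\[
\frac{\|\tilde\rho_t\|_2}{\|\rho_t\|_2}\to\left|1-\kappa_*\chi'^2\rho_*\int_0^\infty e^{-\lambda x}dx\right|=0 .
\]
Thus $r(t)\to0$.
\end{proof}

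The prefactor in Eq.~(\ref{eq:slope}) depends only on the initialization and on $N_c$. The initial slope thus measures $m^2$ without any knowledge of $K_2$ or $K_4$. The whole effect is proportional to $\phi'$, which vanishes if $\tanh$ is linearized, so it is absent from the linear theory of training.

If the initial weights are kept, one also obtains a signal that is strictly positive at every time. Regress $S_j(t)$ on $S_j(0)$ and $U_j(t)$ on $U_j(0)$ over the hidden nodes. By Eq.~(\ref{eq:approx}) at times $0$ and $t$, the two slopes tend to $\int\rho_t/q_0$ and $\int\tilde\rho_t/q_0$ as $N\to\infty$ and then $M\to\infty$. Their difference is
\begin{equation}
\frac{I_1(t)}{q_0}\int_0^t\kappa(u)I_1(u)\,e^{-\int_u^t\kappa I_2}\,du .
\label{eq:memory}
\end{equation}
The Fourier coefficients of $\nu$ and $\rho_u$ are nonnegative, so $I_1(u)\ge m\int\rho_u$. For each $t>0$, expression (\ref{eq:memory}) is therefore positive if and only if $m>0$.

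\subsection{More than two colors}

The proofs above hold for every $N_c$, and Eq.~(\ref{eq:variance}) describes all pairs of colors at once. In the limit, the node-to-node fluctuations of the $N_c(N_c-1)/2$ overlaps $\sum_iw_{ij}^\alpha w_{ij}^\beta$ are independent for different pairs. Each has its variance multiplied by the same factor $r(t)$ relative to the paramagnetic form. Any pair can be used in Eq.~(\ref{eq:Theta}), or all pairs can be pooled.

\section{Number of hidden neurons}
\label{sec:hidden}

Reference~\onlinecite{Rao} concluded from scatter plots that about one hidden node per site is needed. For $\Theta$, the number of hidden nodes only sets the statistical error, and it need not grow with the lattice.

In the paramagnetic phase Theorem~\ref{thm:clt} shows that $(1+\Theta)/2$ tends to a beta variable with both parameters equal to $(M-1)/2$. The limit law of $\Theta$ has mean zero and variance $1/M$, for all couplings in this phase and all times. This gives a calibrated test. Let $\mathcal F_\delta$ be the $\delta$-quantile of $\mathcal F$, and declare product order if $R(t)<\mathcal F_\delta$. In the thermodynamic limit the false-alarm probability is exactly $\delta$. The probability of missing the product phase is $\Pr[r(t)\mathcal F\ge\mathcal F_\delta]$, which tends to zero as $t\to\infty$ by Theorem~\ref{thm:main}(c). This holds already for $M=2$.

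On the line $K_2=0$ the statistical error can be removed altogether. There $\rho_t$ and $\tilde\rho_t$ do not depend on $p$, so Eq.~(\ref{eq:approx}) gives $R(t)/R(0)\to r(t)$ in probability. Moreover, $\|w_j(t)\|^2\to q(t)$. By Eq.~(\ref{eq:exact}), for any $M\ge2$ and any $t>0$,
\begin{equation}
\frac{N_c}4\,
\frac{\ln[R(t)/R(0)]}{\ln\left\{[1-\phi(\|w_1(t)\|^2)]/[1-\phi(\|w_1(0)\|^2)]\right\}}\;\to\;m^2 .
\end{equation}
On this line the initial and final weights of two hidden nodes determine the conventional order parameter.

\section{Summary and Discussion}
\label{sec:summary}

We have solved the training of an RBM on the paramagnetic and product phases of the AT model in the thermodynamic limit. The sign order parameter $\Gamma$ obeys an arcsine law for non-ergodic samples and vanishes for ergodic ones. Ergodic samples nevertheless leave a mark on the weights. In the paramagnetic phase the fluctuations of the color overlaps are invariant under rotations in color space, and product order removes this invariance. The order parameter $\Theta$ measures the effect. It requires neither a symmetry-breaking field nor a trapped simulation, and any number of samples much larger than $N\ln N$ suffices.

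The setting differs from the simulations of Ref.~\onlinecite{Rao} in several ways. We use windows of an infinite system, hidden spins $\pm1$, zero local fields, Gaussian initial weights, and the mean update in continuous time. The lattice is taken large before $M$ or $t$, and we have no finite-size error bounds. In particular, we do not treat $M$ of order $N$, nor the regime in which the machine reproduces the full Boltzmann distribution. For $N_c\ge3$ we have verified condition (\ref{eq:chi}) only for $N_cK_2<K_I$. For $K_2>0$ we have proved that $\Theta_\infty$ is positive in the product phase at short and at long times; at intermediate times positivity is proved for the two-time quantity (\ref{eq:memory}).

The argument used little of the AT model beyond the fact that its pure phases differ in their two-point functions. We expect a similar suppression of weight fluctuations for other bilinear orders, such as nematic order. Extending the analysis to these orders, and to a number of hidden nodes proportional to the volume, remains open.

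\appendix

\section{Proofs of the lemmas}

We repeatedly use the Cauchy-Schwarz bound, valid for any average and any scalar function $\psi$,
\begin{equation}
\|\langle\sigma\psi\rangle\|^2\le\|\langle\sigma\sigma^\top\rangle\|\,\langle\psi^2\rangle .
\label{eq:CS}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:bounds}}

Each sample has $\|\sigma\|^2=V$. For such vectors the covariance estimation theorem (Ref.~\onlinecite{Vershynin}, Theorem 5.6.1) gives
\[
\E\|\hat C-\T(\bar C)\|\le K\left(\sqrt{V\ln V/n}+V\ln V/n\right)\|\T(\bar C)\|\to0 .
\]
Since also $\|\xi_j\|\to1$, the probability of $\mathcal G$ tends to one.

We have $\|\langle\sigma\sigma^\top\rangle_h\|\le1+\|b\|^2$. By Eq.~(\ref{eq:CS}), the right side of Eq.~(\ref{eq:flow}) is at most $K(1+\|W\|)$ on $\mathcal G$, which bounds the trajectory. The Jacobian of the data term is $\langle\sigma\sigma^\top\sech^2(w_j\cdot\sigma)\rangle_\dat$, with norm at most $\|\hat C\|$. For the remaining terms we use
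\begin{equation}
\nabla_{w_l}\langle\psi\rangle_h=\langle\nabla_{w_l}\psi\rangle_h+h_l\Cov_h(\sigma,\psi).
\label{eq:deriv}
\end{equation}
Take $\psi=(v\cdot\sigma)\tanh(w_j\cdot\sigma)$ with $\|v\|=1$, or $\psi=P(h'|\sigma)$. In both cases Eq.~(\ref{eq:CS}) bounds the two terms on any ball in $W$. It bounds $\nabla\pi_1$ in the same way, and $\nabla\pi_k$ follows by induction. For $k=\infty$ we use $\nabla_{w_l}\sum_a\ln\cosh b_a=h_l\tanh b$, which has norm at most $\|b\|$. The product rule now bounds the Jacobian of $B_j$. \hfill$\square$

\subsection{Two properties of the pure phases}

First, under $\mu_s$,
\begin{equation}
V^{-1}\sigma^\top\T(F)\T(F')^\top\sigma\to\tr F^\top C_sF' .
\label{eq:selfavg}
\end{equation}
Indeed, GKS bounds $\langle\sigma_A\sigma_{B+i}\rangle_+$ below by $\langle\sigma_A\rangle_+\langle\sigma_B\rangle_+$. It bounds it above by the product of the plus expectations in disjoint boxes around $A$ and $B+i$. So $\mu_+$ is clustering, and spatial averages of local functions converge to their means. This proves Eq.~(\ref{eq:selfavg}) for trigonometric polynomials. The general case follows by uniform approximation, since $\|\sigma\|^2=V$.

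Second, for independent samples $\sigma,\sigma'$ of $\mu_s$ and every $\delta>0$, there is $\gamma_\delta>0$ such that
\begin{equation}
\Pr(|\sigma\cdot\sigma'|>\delta V)\le2e^{-\gamma_\delta V}.
\label{eq:LD}
\end{equation}
It suffices to consider $\mu_+$. Let $\mathfrak m(\eta)$ be the magnetization of the plus state in a uniform field $\eta\ge0$. It is a decreasing limit of continuous increasing functions of $\eta$, so it is right-continuous, and $\mathfrak m(\eta)\to\mathfrak m(0)=0$. For fixed $\sigma'$,
\[
\langle e^{\pm\eta\,\sigma\cdot\sigma'}\rangle_+\le\langle e^{\eta\sum_a\sigma_a}\rangle_+\le e^{\eta V\mathfrak m(\eta)} .
\]
The first inequality follows by expanding in products of spins, whose expectations are nonnegative. For the second, the logarithmic derivative of the middle term is the total magnetization in a field restricted to the window, which is at most $V\mathfrak m(\eta)$ by GKS. Markov's inequality with $\mathfrak m(\eta)<\delta$ gives Eq.~(\ref{eq:LD}).

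\subsection{Proof of Lemma~\ref{lem:data}}

Let $f(x,y)$ be $\tanh x$ or $y\sech^2x$, with $x=w\cdot\sigma$ and $y=v\cdot\sigma$.

We first reduce to $w=[F_1]_j$. Changing $w$ by a vector $\delta w\simeq0$ changes $f$ by at most $2(1+|y|)\min(1,|\delta w\cdot\sigma|)$. The square of this change has data average at most
\[
4\,\langle(1+|y|)^4\rangle_\dat^{1/2}\,\|\hat C\|^{1/2}\|\delta w\| .
\]
The fourth moment has bounded expectation, since for fixed $\sigma$ the variable $y$ is Gaussian with bounded variance. By Eq.~(\ref{eq:CS}) the change in $\langle\sigma f\rangle_\dat$ is $\simeq0$.

Now $w$ and $v$ are independent of the data. Replacing the data average by the ensemble average causes a mean squared error at most $KV/n\to0$. It remains to treat one phase $\mu_s$, whose average we write as $\langle\cdot\rangle$.

Let $\alpha_1$ and $\alpha_2$ be the means of $\partial_xf$ and $\partial_yf$ under the centered Gaussian with covariance $(\tr F_e^\top C_sF_{e'})_{e,e'=1,2}$. Put $\tilde f=f-\alpha_1x-\alpha_2y$. We claim that $\langle\sigma\tilde f\rangle\simeq0$. With two replicas,
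\begin{equation}
\E\|\langle\sigma\tilde f\rangle\|^2=\left\langle(\sigma\cdot\sigma')\,\E[\tilde f(x,y)\tilde f(x',y')]\right\rangle ,
\label{eq:replica}
\end{equation}
where $\E$ is over $\xi_j$. For fixed $\sigma$ and $\sigma'$, the pairs $(x,y)$ and $(x',y')$ are jointly Gaussian. Their covariances are bounded, and their cross-covariance is
\[
X_{ee'}=V^{-1}\sigma^\top\T(F_e)\T(F_{e'})^\top\sigma' .
\]
It satisfies $|X|\le K$ and $\langle|X|^2\rangle\le K/V$.

Multiply $X$ by a parameter in $[0,1]$ and expand in this parameter using Gaussian integration by parts. The zeroth-order term vanishes because $\tilde f$ is odd. The derivatives of $\tilde f$ up to second order grow at most linearly. Therefore
\[
\left|\E[\tilde f(x,y)\tilde f(x',y')]\right|\le K|X|\,\ell(\sigma)+K|X|^2,
\qquad \ell(\sigma)=\|\E\nabla\tilde f(x,y)\| .
\]
The function $\ell$ is bounded. It tends to zero in $\mu_s$-probability by Eq.~(\ref{eq:selfavg}) and the choice of $\alpha_1,\alpha_2$.

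The average of $(\sigma\cdot\sigma')^2$ over $\sigma'$ is at most $KV$ for each $\sigma$. The first term thus contributes to Eq.~(\ref{eq:replica}) at most
\[
K\langle(\sigma\cdot\sigma')^2\ell^2\rangle^{1/2}\langle|X|^2\rangle^{1/2}\le K\langle\ell^2\rangle^{1/2}\to0 .
\]
By Eq.~(\ref{eq:LD}), the second term contributes at most $K\delta+KVe^{-\gamma_\delta V}$ for every $\delta>0$. This proves the claim.

Hence $\langle\sigma f\rangle\simeq\T(C_s)(\alpha_1w+\alpha_2v)\simeq[C_s(\alpha_1F_1+\alpha_2F_2)]_j$. For $f=\tanh x$ we have $(\alpha_1,\alpha_2)=(\phi(q_s),0)$. For $f=y\sech^2x$, integration by parts gives $(\alpha_1,\alpha_2)=(2\phi'(q_s)q_s',\phi(q_s))$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:model}}

We first show that $\pi_k(h)\to2^{-M}$. Condition on $\mathcal G$ and on the data, and evaluate $\pi_k$ at $w_l=[F_1]_l$. Reversing $\xi_l$ has the same effect as reversing $h_l$, so the mean of $\pi_k(h)$ is $2^{-M}$. Its variance is $O(1/V)$ by Lemma~\ref{lem:bounds} and Eq.~(\ref{eq:poincare}). The Lipschitz bound extends the limit to any $w_l\simeq[F_1]_l$.

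Now fix $h$, and put $x=w_j\cdot\sigma$, $y=v\cdot\sigma$, and $\omega=\tr F_1^\top F_1$. By Eq.~(\ref{eq:toeplitz}), the vectors $w_1,\dots,w_M,v$ are asymptotically orthogonal and their largest entries tend to zero. In particular $\langle\sigma\rangle_h=\tanh b\simeq b$. By Lindeberg's theorem, under $\langle\cdot\rangle_h$ the variables $x$ and $y$ tend to independent Gaussians. The first has mean $h_j\omega$ and variance $\omega$, and the second is centered. Their moments are bounded, so the averages below converge.

Let $f$ be $\tanh x$, $y\tanh x$, or $y\sech^2x$. Since the spins are independent,
\[
\Cov_h(\sigma_a,f)=\tfrac12(1-\tanh^2b_a)\left\langle f|_{\sigma_a=1}-f|_{\sigma_a=-1}\right\rangle_h
=(1-\tanh^2b_a)\left(w_{j,a}\langle\partial_xf\rangle_h+v_a\langle\partial_yf\rangle_h\right)+O(w_{j,a}^2+v_a^2).
\]
The error vector has vanishing norm, and $\|b\|_\infty\to0$. Thus
\begin{equation}
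\Cov_h(\sigma,f)\simeq w_j\langle\partial_xf\rangle_h+v\langle\partial_yf\rangle_h .
\label{eq:stein}
\end{equation}

Let $\gamma=\E\tanh(\omega+\sqrt\omega z)$. The density $\varphi$ of $\omega+\sqrt\omega z$ satisfies $\varphi(-x)=e^{-2x}\varphi(x)$, which gives the Nishimori identity~\cite{Nishimori} $\E\tanh^2(\omega+\sqrt\omega z)=\gamma$. So $\langle\tanh x\rangle_h\to h_j\gamma$ and $\langle\sech^2x\rangle_h\to1-\gamma$. Equations~(\ref{eq:stein}) and (\ref{eq:deriv}) now yield
\begin{align*}
\langle\sigma\tanh x\rangle_h&\simeq\gamma h_j\,b+(1-\gamma)w_j,\\
\nabla_{w_l}\langle y\tanh x\rangle_h&=\delta_{jl}\langle\sigma y\sech^2x\rangle_h+h_l\Cov_h(\sigma,y\tanh x)
\simeq\left[(1-\gamma)\delta_{jl}+\gamma h_jh_l\right]v .
\end{align*}
Averaging over uniform $h$ gives $w_j$ and $\delta_{jl}v$, respectively. The remaining part of $\nabla(v\cdot B_j)$ is $\sum_h\langle y\tanh x\rangle_h\nabla\pi_k(h)$. It is $\simeq0$, because $\langle y\tanh x\rangle_h\to0$ and $\nabla\pi_k$ is bounded. \hfill$\square$

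\end{document}
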